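\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Algebraicity for systems of conservation laws\\ of Temple class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider strictly hyperbolic systems of Temple class with any number $n$ of components. Each focal variety of the associated line congruence is either algebraic, of degree bounded in terms of $n$, or the envelope of a family of hyperplanes parametrized by a Riemann invariant. In particular, every nondiagonalizable system of Temple class has an algebraic flux. The linearly degenerate systems of Temple class are exactly those whose congruence is a polynomial foliation of degree $n-1$. This proves two conjectures of Agafonov and Ferapontov. We also extend the description of 3-component systems by triangles on cubic threefolds to polygons on del Pezzo threefolds, and show that this series ends at $n=5$.
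\end{abstract}

\section{Introduction}

The elementary waves of a hyperbolic system of conservation laws
\begin{equation}\label{CL}
u^i_t=f^i(u)_x,\qquad i=1,\dots,n,
\end{equation}
are shocks and rarefactions. In general they follow different curves in the space of field variables. Temple \cite{T-83} showed that these curves coincide in two situations: the rarefaction curves are straight, or the characteristic speed is constant along them ({\it linear degeneracy}). As in \cite{A-19}, a system is of {\it Temple class} if all its rarefaction curves are straight. If all its speeds are also linearly degenerate, it is called a {\it T-system}.

Agafonov and Ferapontov \cite{AF-96} attached to (\ref{CL}) the {\it congruence} $X$ of lines
$$
z_i=u^iz_0+f^i(u)z_{n+1},\qquad i=1,\dots,n,
$$
in $\mathbb P^{n+1}$. Each line carries $n$ focal points, which sweep out the {\it focal varieties}. The system is of Temple class when the developable surfaces of $X$ lie in planes, and a T-system when they are planar pencils.

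Systems of Temple class with Riemann invariants were treated in \cite{T-83,AF-96,AF-99} and may depend on arbitrary functions. The {\it nondiagonalizable} ones, which have no Riemann invariant, are much more rigid. For $n=3$, Agafonov \cite{A-19} proved that all of them come from triangles on cubic threefolds, by a construction proposed in \cite{AF-99}. His proof uses two additional conservation laws and the theorem of Blaschke and Walberer on webs of maximal rank (\cite{BW-34}; see also \cite{P-22}). For $n\ge4$ such conservation laws need not exist.

For T-systems, it was shown in \cite{AF-01} that $X$ is a linear section of the Grassmannian if $n=3$, and that this can fail for $n=4$. The same paper conjectures that for every T-system
\begin{enumerate}
\item the focal varieties are algebraic;
\item the plane of a pencil meets the focal variety in the vertex of the pencil and a curve of degree $n-1$.
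\end{enumerate}
Both statements were verified there for $n\le3$, for general linear congruences and for equations of Monge-Amp\`ere type. A class of 4-component T-systems was classified in \cite{AF-05}. De Poi and Mezzetti \cite{DM-05} studied linear congruences in $\mathbb P^5$ and, in the algebraic setting, deduced from a theorem of Catanese and De Poi that the congruence of a T-system has order one. To our knowledge, both conjectures have remained open for $n\ge4$.

We prove the following for smooth fluxes and arbitrary $n$:
\begin{itemize}
\item a focal variety is algebraic, of degree at most $(n^2-n)^n$, unless its speed is genuinely nonlinear and has a Riemann invariant (Theorem \ref{focal});
\item nondiagonalizable systems of Temple class have algebraic fluxes and depend on finitely many parameters (Theorem \ref{flux});
\item T-systems are exactly the systems whose congruence is a foliation of degree $n-1$; their fluxes are rational, and both conjectures hold (Theorem \ref{Tsys} and Corollary \ref{conj});
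\item systems of Temple class with cyclic structure equations correspond to polygons on del Pezzo threefolds, and exist exactly for $n=3,4,5$ (Theorems \ref{polygons} and \ref{list}). The case $n=3$ is the description obtained in \cite{A-19}.
\end{itemize}

The main tool is an estimate for the vanishing order of a polynomial along a chain of curves. We borrow this idea from the work of Nadel \cite{N-91} and Campana \cite{C-91} on degrees of Fano varieties, and apply it to smooth maps that are not known to be algebraic. Dupin hypersurfaces were shown to be algebraic by following chains of curvature surfaces in \cite{CCJ-08}.

Here is one of the new systems. Take five pairwise non-proportional linear forms $\theta_k(y_1,y_2)$, $k\in\mathbb Z/5$. The equations
\begin{equation}\label{quintic}
p_{k-1}p_{k+1}=\theta_kp_k+\theta_{k-2}\theta_{k+2}
\end{equation}
define a threefold in $\mathbb P^6$, and the subspace $y_1=y_2=0$ cuts it in a pentagon. The nearby subspaces that cut it in pentagons are dual to the lines of a 5-component system of Temple class. This system has no Riemann invariant, no linearly degenerate speed and no additional conservation law.

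\section{Congruences with planar developable surfaces}

Throughout, $n\ge2$, and $f$ is of class $C^\infty$ on a connected open set $D\subset\mathbb R^n$. The matrix $\nabla f$ has distinct real eigenvalues $\lambda^k$, with eigenvectors $\xi_k$ and dual 1-forms $\omega^k$. A property holds at {\it generic} points if it holds on a dense open subset of $D$. Algebraic varieties are taken over $\mathbb C$. We identify a linear subspace with its projectivization, and we do not sum over repeated indices.

In $V=\mathbb R^{n+2}$ put
$$
a=(1,u,0),\qquad b=(0,f(u),1),\qquad e_k=(0,\xi_k,0).
$$
The line of the congruence is $l(u)=\langle a,b\rangle$. We have $\xi_ka=e_k$ and $\xi_kb=\lambda^ke_k$. Thus $\xi_k$ is the tangent vector $\alpha_k\otimes e_k\in{\rm Hom}(l,V/l)$ to the Grassmannian, where $\alpha_k(a)=1$ and $\alpha_k(b)=\lambda^k$. The zero of $\alpha_k$ is the focal point $F_k=b-\lambda^ka$. With $g_k=\xi_k\lambda^k$,
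\begin{equation}\label{dF}
\xi_kF_k=-g_ka,\qquad \xi_jF_k\equiv(\lambda^j-\lambda^k)e_j \pmod l .
\end{equation}
The speed $\lambda^k$ is linearly degenerate if $g_k\equiv0$, and {\it genuinely nonlinear} where $g_k\ne0$. The system is of Temple class if and only if each plane $\Pi_k=\langle a,b,e_k\rangle$ is constant along $\xi_k$.

Conversely, let the tangent spaces of an $n$-parameter family of lines be spanned by maps $\alpha_k\otimes e_k$, with independent $e_k$ and pairwise non-proportional $\alpha_k$. Then, locally and in suitable coordinates, the family is the congruence of a strictly hyperbolic system \cite{AF-96}.

Write $\xi_ie_j=\sum_k\gamma^k_{ij}e_k$ and $[\xi_i,\xi_j]=\sum_kc^k_{ij}\xi_k$. Applying the last identity to $a$ and $b$, we get
\begin{equation}\label{gamma}
\gamma^k_{ij}=\frac{\lambda^i-\lambda^k}{\lambda^i-\lambda^j}\,c^k_{ij}\qquad\mbox{for distinct } i,j,k.
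\end{equation}
The speed $\lambda^k$ has a {\it Riemann invariant} if $\omega^k\wedge d\omega^k\equiv0$, that is, if $c^k_{ij}=0$ for all $i,j\ne k$. The system is nondiagonalizable if none of the forms $\omega^k\wedge d\omega^k$ vanishes at any point.

Let $P_1,\dots,P_n$ be the basis of $W=l^\perp\subset V^*$ with $P_k(e_j)=\delta_{kj}$. For a system of Temple class we have $\gamma^k_{ii}=0$ if $i\ne k$, and hence
\begin{equation}\label{dP}
(\xi_kP_k)|_l=-\alpha_k,\qquad \xi_iP_k\equiv-\sum_{j\ne i,k}\gamma^k_{ij}P_j\pmod{P_k}\quad (i\ne k).
\end{equation}

The next lemma is the classical construction of the focal curve of a family of planes.

\begin{lemma}\label{curve}
For a system of Temple class, each plane $\Pi_j$ contains a reduced algebraic curve $\Gamma_j$ of degree $n-1$, which depends smoothly on the plane and is constant along $\xi_j$. It meets $l$ transversally at the points $F_k$, $k\ne j$.
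\end{lemma}
{\it Proof:} The planes $\Pi_j$ are parametrized by the local space $T$ of trajectories of $\xi_j$. The derivative of this family assigns to each $z\in\Pi_j$ a map $M(z)$ from the tangent space of $T$ to $V/\Pi_j$, and $M$ is linear in $z$. Both spaces have dimension $n-1$. Define $\Gamma_j$ by $\det M(z)=0$. For $z\in l$ we have $M(z)\xi_k=\alpha_k(z)e_k$, so $\det M|_l$ is a nonzero multiple of $\prod_{k\ne j}\alpha_k$. \hfill$\Box$

\section{Polynomials along plane curves}

Let $F:D\to\mathbb R^N\setminus\{0\}$ be smooth and let $\xi$ be a nonvanishing vector field. Use local coordinates $(\tau,s)$ in which $\xi$ is parallel to $\partial_s$. We say that $F$ {\it draws plane curves of degree $d$ along $\xi$} if each arc $s\mapsto[F(\tau,s)]$ is an immersion into the smooth part of a curve of degree $d$ in a plane $E_\tau\subset\mathbb P^{N-1}$, where the plane and the equation of the curve depend smoothly on $\tau$. The curve may be reducible.

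\begin{lemma}\label{order}
Let $F$ draw plane curves of degree $d$ along $\xi$. For a form $Q$ of degree $m$ put $\varphi=Q\circ F$.\\
1) If $\varphi$ vanishes to infinite order at a point, then it does so at every point of the trajectory through that point.\\
2) A generic point has a neighbourhood, independent of $Q$ and $m$, in which
$$
{\rm ord}_{u'}\varphi\ge{\rm ord}_u\varphi-dm
$$
for any two points $u,u'$ of one trajectory.
\end{lemma}
{\it Proof:} 1) Locally choose affine coordinates $(\sigma,\nu)$ in $E_\tau$ such that $\sigma$ is a parameter on the arcs, and rescale $F$ to lie in this chart. By the implicit function theorem, $\nu$ is an analytic function of $\sigma$ and of the coefficients of the curve. So in the coordinates $(\tau,\sigma)$ every derivative $\partial_\tau^\beta\varphi$ is analytic in $\sigma$. The points where $\varphi$ vanishes to infinite order therefore form an open and closed subset of the trajectory.

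2) Each arc lies on a single irreducible component of its curve, of degree $\delta(\tau)\le d$. The sets $\{\delta\le e\}$ are closed, so $\delta$ is locally constant on a dense open set. There the forms of degree $\delta$ vanishing on the arc make up a one-dimensional space. Locally in $\tau$, this space is the kernel of evaluation at finitely many fixed values of $s$. Hence it has a generator $G_\tau$ that depends smoothly on $\tau$.

Let $u,u'$ lie on the trajectory $\tau=0$, and identify the planes $E_\tau$ by a smooth frame. In the space of ternary forms of degree $m$, choose a complement $\mathcal R$ to the multiples of $G_0$. For small $\tau$ we can write
$$
Q|_{E_\tau}=G_\tau A_\tau+R_\tau,\qquad R_\tau\in\mathcal R,
$$
with $R_\tau$ smooth in $\tau$. Then $\varphi=R_\tau(F(\tau,s))$. Let $r$ be the vanishing order of $\tau\mapsto R_\tau$ at $0$. Clearly ${\rm ord}_{u'}\varphi\ge r$, so we may assume $r<\infty$. Choose $\beta$ with $|\beta|=r$ and $R=\partial^\beta_\tau R_\tau|_{\tau=0}\ne0$. Then
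$$
\partial_\tau^\beta\varphi(0,s)=R(F(0,s)).
$$
The form $R$ is not divisible by the irreducible form $G_0$. By B\'ezout's theorem, the right-hand side vanishes to order at most $dm$ in $s$. Thus ${\rm ord}_u\varphi\le r+dm$. \hfill$\Box$

\section{Algebraicity of focal varieties}

\begin{theorem}\label{focal}
Let (\ref{CL}) be of Temple class, and let $Z_k$ be the Zariski closure of $F_k(D)$ in $\mathbb P^{n+1}$.\\
(a) If $g_k\equiv0$, then $Z_k$ is irreducible of codimension two.\\
(b) If $g_k\not\equiv0$ and $\omega^k\wedge d\omega^k$ has no zeros, then $Z_k$ is an irreducible hypersurface.\\
(c) If $g_k$ has no zeros and $\omega^k\wedge d\omega^k\equiv0$, then $F_k(D)$ is locally the envelope of a one-parameter family of hyperplanes.\\
In cases (a) and (b), $\deg Z_k\le(n^2-n)^n$.
\end{theorem}
{\it Proof:} By Lemma \ref{curve} and (\ref{dF}), $F_k$ draws plane curves of degree $n-1$ along each $\xi_j$, $j\ne k$. Let $Q$ be a form of degree $m$ and put $\varphi=Q\circ F_k$.

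In cases (a) and (b), if $\varphi$ vanishes on an open set, then it vanishes on $D$. Indeed, vanishing to infinite order propagates along $\xi_j$, $j\ne k$, by Lemma \ref{order}. In case (a) it also propagates along $\xi_k$, because $\xi_kF_k=0$. In case (b) the fields $\xi_j$, $j\ne k$, and their brackets span the tangent space, so chains of their trajectories join any two points of $D$ (the Chow-Rashevskii theorem). It follows that $Z_k$ is irreducible, and that it does not change when $D$ is replaced by an open subset.

Take a generic point $u_0$, near which part 2 of Lemma \ref{order} applies to all $\xi_j$, $j\ne k$. Following these $n-1$ fields from $u_0$ one after another, we sweep out a germ of hypersurface $\Sigma$ transversal to $\xi_k$.

(a) If ${\rm ord}_{u_0}\varphi>(n-1)^2m$, then $\varphi$ vanishes on $\Sigma$, since each of the $n-1$ steps lowers the order by at most $(n-1)m$. As $\varphi$ is constant along $\xi_k$, it then vanishes identically. So the class of $Q$ modulo the ideal of $Z_k$ is determined by a jet of order $(n-1)^2m$ in $n-1$ variables. The Hilbert function of $Z_k$ therefore satisfies
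$$
h(m)\le\binom{(n-1)^2m+n-1}{n-1}.
$$
Since $F_k$ has rank $n-1$, we get $\dim Z_k=n-1$ and $\deg Z_k\le(n-1)^{2n-2}$.

(b) Suppose that all $\xi_j$, $j\ne k$, were tangent to $\Sigma$ near $u_0$. Then $\omega^k$ and $d\omega^k$ would vanish on $\Sigma$, giving $\omega^k\wedge d\omega^k=0$ at $u_0$. Hence some $\xi_j$, $j\ne k$, is transversal to $\Sigma$ at a nearby point, and chains of $n$ steps from $u_0$ cover an open set. As before, ${\rm ord}_{u_0}\varphi>n(n-1)m$ implies $\varphi\equiv0$, so
$$
h(m)\le\binom{n(n-1)m+n}{n}.
$$
Where $g_k\ne0$, the map $F_k$ is an immersion. Thus $\dim Z_k=n$ and $\deg Z_k\le(n^2-n)^n$. Note that $g_k\ne0$ at generic points, for otherwise (a), applied to an open subset, would give $\dim Z_k=n-1$.

(c) This case goes back to \cite{T-83,AF-96}. By (\ref{dF}), $F_k$ is an immersion whose image has the tangent hyperplane $P_k=0$. By (\ref{gamma}) and (\ref{dP}), this hyperplane is constant along every $\xi_j$, $j\ne k$. \hfill$\Box$\\

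Near a generic point, each speed falls under one of the three cases.

\begin{theorem}\label{flux}
Near a generic point, the congruence of a system of Temple class consists of all lines that meet its focal varieties of type (a) and touch its other focal varieties.

If every speed is of type (a) or (b) on $D$, then each $f^i$ is an algebraic function on $D$, and $f$ is analytic near generic points. This holds for all nondiagonalizable systems of Temple class and for all T-systems.
\end{theorem}
{\it Proof:} Near a generic point, $F_k$ parametrizes a submanifold $Z_k'$ whose tangent space lies in the hyperplane $P_k=0$. In cases (a) and (b), $Z_k'$ is an open subset of the smooth real locus of $Z_k$. In case (a), the line $l$ is not tangent to $Z_k'$, by (\ref{dF}). In the other cases it has simple contact with $Z'_k$, because $P_k(\xi_k^2F_k)=-g_k\ne0$.

Therefore the lines near $l$ that meet, respectively touch, $Z_k'$ near $F_k$ form a smooth hypersurface in the Grassmannian. Its tangent space is
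$$
\{\psi\in{\rm Hom}(l,V/l):\ P_k(\psi(F_k))=0\}.
$$
These $n$ hypersurfaces are transversal and contain $X$, so their intersection is $X$.

Now suppose that only types (a) and (b) occur. Consider the algebraic variety of tuples $(l,q_1,\dots,q_n)$, where $q_k$ is a smooth point of $Z_k$ at which $l$ meets, respectively touches, $Z_k$. The same transversality shows that, for generic $u$, this variety is smooth of dimension $n$ at $(l(u),F_1,\dots,F_n)$, and that its real points project locally isomorphically onto $X$. It has finitely many components, so the Zariski closure of $X$ has dimension $n$. \hfill$\Box$\\

\noindent{\bf Remark.} The varieties $Z_k$ have bounded degree and determine the algebraic congruence up to finitely many choices. Hence, for each $n$, nondiagonalizable systems of Temple class depend on finitely many parameters. Type (c) has to be excluded, as decoupled scalar equations with arbitrary convex fluxes show. In general, a system of Temple class depends on finitely many parameters and on one curve of hyperplanes for each speed of type (c).

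\section{Linearly degenerate systems and polynomial foliations}

We use the following classical fact \cite{B-68,HM-68}: a meromorphic function on a connected neighbourhood of a line in complex projective space is rational.

\begin{theorem}\label{Tsys}
A strictly hyperbolic system (\ref{CL}) is a T-system if and only if there is a homogeneous polynomial map $v:V\to V$ of degree $n-1$ such that $\Omega(z)=z\wedge v(z)$ is not identically zero and
\begin{equation}\label{leaf}
v(z)\in l(u)\qquad\mbox{for all } u\in D,\ z\in l(u).
\end{equation}
In this case the congruence has order one, that is, a general point of $\mathbb P^{n+1}$ lies on exactly one line of the Zariski closure of $X$. The flux is rational:
\begin{equation}\label{rational}
f^i(u)=\frac{v_i-u^iv_0}{v_{n+1}}\,(1,u,0).
\end{equation}
\end{theorem}
{\it Proof:} Let (\ref{CL}) be a T-system. By Theorem \ref{flux} we can complexify $X$ near a generic line $l_0$. We first construct a meromorphic map $\rho$ from a neighbourhood of the whole complex line $l_0$ to the Grassmannian.

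The projection $\pi$ from $\{(l,z):l\in X,\ z\in l\}$ to $\mathbb P^{n+1}$ has Jacobian proportional to $\prod_k\alpha_k(z)$. So $\pi$ is invertible near any compact subset of $l_0$ that contains no focal point. There we let $\rho(z)$ be the line of $X$ through $z$ given by $\pi^{-1}$.

Near $F_k$, let $\tau$ parametrize the pencils of the $k$th family, with $l_0$ in the pencil $\tau=0$. Write $\Pi_k(\tau)=\langle F_k(\tau),w_1(\tau),w_2(\tau)\rangle$ with $w_1(0)\in l_0$. By (\ref{dF}), the formula
$$
z=F_k(\tau)+s_1w_1(\tau)+s_2w_2(\tau)
$$
defines a chart of $\mathbb P^{n+1}$ at $F_k$, in which $l_0$ is given by $\tau=0$, $s_2=0$. In this chart set
\begin{equation}\label{chart}
\rho(z)=[F_k(\tau)\wedge(s_1w_1(\tau)+s_2w_2(\tau))].
\end{equation}
Near the points of $l_0\setminus\{F_k\}$ this is a line of $X$ through $z$, close to $l_0$. Hence the two definitions agree.

By the fact quoted above, $\rho$ is rational. Write $\rho=[\Omega]$, where $\Omega$ is a real homogeneous polynomial map $V\to\wedge^2V$ whose components have no common factor. The zeros of the bivector in (\ref{chart}) have codimension two, so $\Omega$ differs from it by an invertible factor. Thus $\Omega|_{l_0}$ has a simple zero at each $F_k$. It has no other zeros, because $\rho$ is holomorphic at the other points of $l_0$. Therefore $\deg\Omega=n$. Since $z\wedge\Omega(z)=0$, exactness of the Koszul complex gives $\Omega=z\wedge v$ with $\deg v=n-1$.

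Condition (\ref{leaf}) holds for the lines near $l_0$. It is polynomial in $u$ and $f$, which are affine Pl\"ucker coordinates. The Pl\"ucker map $a\wedge b$ draws straight lines along every $\xi_k$, so part 1 of Lemma \ref{order} extends (\ref{leaf}) to all of $D$. The incidence variety of the closure of $X$ is the closure of the graph of $\rho$, so the order is one. Finally, $v(a)=v_0(a)\,a+v_{n+1}(a)\,b$ and $\Omega(a)\not\equiv0$, which gives (\ref{rational}).

Conversely, let $v$ be given. On $l(u)$ we have $\Omega(z)=\phi_u(z)\,a\wedge b$, where $\phi_u$ is a binary form of degree $n$. It is nonzero for generic $u$, because the lines over any open subset of $D$ fill an open set. Differentiate this identity along $\xi_k$ at a point $u_0$, taking $z=b-\lambda^k(u_0)a$. The derivative of $z$ vanishes at $u_0$, while $\xi_k(a\wedge b)=e_k\wedge F_k$ is independent of $a\wedge b$. Hence $\phi_u(F_k)=0$, and $\phi_u$ is a multiple of $\prod_k\alpha_k$.

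Thus $\Omega(F_k(u))\equiv0$, and the differential $d\Omega$ at $F_k$ annihilates $F_k$ and all vectors $\xi_jF_k$. Since $F_k$ is a simple zero of $\phi_u$, it maps $a$ to a nonzero multiple of $a\wedge b$. By (\ref{dF}), $g_k=0$ and this differential has rank at most two. Along a trajectory of $\xi_k$ the point $F_k$ is now fixed, and all bivectors $a\wedge b$ lie in the image of one linear map of rank at most two. So the lines form a planar pencil. By continuity, the system is a T-system on all of $D$. \hfill$\Box$

\begin{corollary}\label{conj}
The focal variety $Z=\bigcup Z_k$ of a T-system is algebraic, of codimension two and of degree at most $n^2$. For generic $u$,
$$
Z\cap\Pi_k=\{F_k\}\cup\Gamma_k,
$$
where $\Gamma_k$ has degree $n-1$ and does not pass through $F_k$.
\end{corollary}
{\it Proof:} The variety $Z$ has pure codimension two by Theorem \ref{focal}. It lies in $\{\Omega=0\}$, and two general linear combinations of the components of $\Omega$ are coprime forms of degree $n$. Hence $\deg Z\le n^2$.

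On $\Pi_k$ we have $\Omega(z)=G(z)\,z\wedge F_k$, with $G$ a form of degree $n-1$, nonzero for generic $u$. As $l$ moves in the pencil, the points $F_j$, $j\ne k$, trace arcs that are Zariski dense in $\Gamma_k$, by Lemma \ref{curve}. So $\Gamma_k\subset Z$, and $G$ is an equation of $\Gamma_k$. Therefore $\{F_k\}\cup\Gamma_k\subset Z\cap\Pi_k\subset\{\Omega=0\}\cap\Pi_k=\{F_k\}\cup\Gamma_k$. Lemma \ref{curve} also gives $F_k\notin\Gamma_k$. \hfill$\Box$

\section{Polygons on del Pezzo threefolds}

In this section $n\ge3$ and indices are taken modulo $n$. We call a system {\it cyclic} if, for a suitable numbering of the speeds,
$$
d\omega^k\equiv c_k\,\omega^{k-1}\wedge\omega^{k+1}\pmod{\omega^k},\qquad c_k\ne0 .
$$
For $n=3$, cyclic means nondiagonalizable.

Let $P_1,\dots,P_n$ be independent points of $\mathbb P(V^*)$, spanning a subspace $W$ of codimension two. The {\it polygon} $\Lambda$ is the union of the edges $L_k=\langle P_k,P_{k+1}\rangle$.

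\begin{definition}
An irreducible threefold $Y\subset\mathbb P(V^*)$ and a polygon $\Lambda$ form a del Pezzo pair if $Y\cap W=\Lambda$ as schemes, $Y$ is smooth along $\Lambda$, and the $n$ hyperplanes that contain $W$ and are tangent to $Y$ at the vertices $P_k$ are distinct.
\end{definition}
Such a threefold has degree $n$ and a curve section of arithmetic genus one. It may be singular away from $\Lambda$. Let $\theta_k\in W^\perp$ be an equation of the tangent hyperplane at $P_k$.

\begin{theorem}\label{polygons}
Let $(Y,\Lambda)$ be a real del Pezzo pair. The subspaces near $W$ that cut $Y$ in polygons are dual to the lines of a cyclic system of Temple class. Near a generic point, every cyclic system of Temple class arises in this way.
\end{theorem}
{\it Proof:} Represent the subspaces $W'$ near $W$ as graphs of maps $\psi\in{\rm Hom}(W,V^*/W)$. By the parametric Morse lemma, $Y\cap W'$ retains a node near $P_k$ exactly when a critical value $h_k(\psi)$ vanishes, and $dh_k$ at $\psi=0$ is a nonzero multiple of $\theta_k(\psi(P_k))$. These differentials are independent, so $h_1=\dots=h_n=0$ defines a smooth $n$-parameter family. Its sections of $Y$ are equisingular deformations of $\Lambda$. They have $n$ components of degree one, and so they are polygons.

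The tangent space of the family is spanned by maps $\psi_k$ with $\psi_k(P_j)=0$ for $j\ne k$ and $\theta_k(\psi_k(P_k))=0$. Dually, $\psi_k$ is a map $\alpha_k\otimes e_k$ with focal point $F_k=\theta_k$. Hence the lines $(W')^\perp$ form the congruence of a strictly hyperbolic system.

Consider the two-parameter family of those $W'$ that contain all $P_j$, $j\ne k$. Each of them contains the chain $L_{k+1}\cup\dots\cup L_{k-2}$. A smoothing of a node cannot contain one of its branches, so $h_j=0$ on this family for all $j\ne k$. The remaining equation $h_k=0$ defines a curve tangent to $\psi_k$, and the corresponding lines lie in the plane $\langle P_j:j\ne k\rangle^\perp$. The same argument applies at every nearby polygon. So the system is of Temple class, and the chain is fixed along $\xi_k$.

By (\ref{gamma}) and (\ref{dP}), it follows that for distinct $i,j,k$ we have $c^k_{ij}=0$ unless $\{i,j\}=\{k-1,k+1\}$. If this last coefficient vanished, $P_k$ would be stationary to first order along $\xi_{k+1}$. The edge $L_k\subset Y$ would then stay in $T_{P_k}Y$ to first order. This gives $0=(\xi_{k+1}P_{k+1})(F_k)=-\alpha_{k+1}(F_k)$, which is false. Thus the system is cyclic.

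\smallskip
Conversely, take a cyclic system of Temple class. By Theorem \ref{flux} it is algebraic, and we complexify it near a generic point. Put $N_k=\xi_kP_k$. By (\ref{dP}), any two of the $N_k$ are independent modulo $W$. Modulo $P_k$, the vector $\xi_{k\pm1}P_k$ is a nonzero multiple of $P_{k\mp1}$, and $\xi_jP_k\equiv0$ for $j\ne k,k\pm1$. So $P_k$ sweeps out a germ of smooth algebraic threefold.

The edge $L_k$ is constant along $\xi_j$ for $j\ne k,k+1$. Modulo $L_k$, the derivatives of $sP_k+rP_{k+1}$ along $\xi_k$ and $\xi_{k+1}$ are
$$
sN_k+r\kappa P_{k+2},\qquad s\kappa'P_{k-1}+rN_{k+1},\qquad \kappa\kappa'\ne0 .
$$
They are independent for all $(s,r)\ne0$. Hence $L_k$ sweeps out a threefold that is smooth along the whole line $L_k$ and is transversal to $W$ except at the two vertices. Near $P_k$, the threefolds swept out by $L_{k-1}$, $L_k$ and $P_k$ coincide. Together they form a smooth germ $\mathcal Y$ along $\Lambda$, whose Zariski closure is an irreducible threefold $Y$.

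The tangent hyperplane to $\mathcal Y$ at $P_k$ containing $W$ is $F_k$. The number $(\xi_{k-1}\xi_{k+1}P_k)(F_k)$ is a nonzero multiple of $\alpha_{k-1}(F_k)\ne0$. So $\mathcal Y\cap W$ has an ordinary node at $P_k$, and $\mathcal Y\cap W=\Lambda$ as schemes.

The germ $\mathcal Y$ lifts to an open subset of the normalization $\tilde Y$. Thus $\Lambda$ is a connected component of the preimage of $W$ in $\tilde Y$. Under a finite map from an irreducible projective threefold, the preimage of a linear subspace of codimension two is connected \cite[Theorem 2.1]{FL-81}. So this preimage is $\Lambda$, and $Y=\mathcal Y$ near $\Lambda$. Therefore $(Y,\Lambda)$ is a del Pezzo pair. The congruence $X$ is contained in the congruence of this pair, and both have dimension $n$. \hfill$\Box$\\

It remains to find the pairs. Choose coordinates $p_1,\dots,p_n,y_1,y_2$ in which $W=\{y=0\}$ and the $P_k$ are coordinate points. The computation below is in the spirit of the deformation theory of polygons developed in \cite{AC-10}.

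\begin{theorem}\label{list}
Del Pezzo pairs, and hence cyclic systems of Temple class, exist exactly for $n=3,4,5$. The threefold $Y$ is\\
1) for $n=3$, a cubic $p_1p_2p_3=y_1Q_1+y_2Q_2$, with quadratic $Q_1,Q_2$;\\
2) for $n=4$, the intersection of two quadrics $p_1p_3=y_1A_1+y_2A_2$ and $p_2p_4=y_1B_1+y_2B_2$, with linear $A_i,B_i$;\\
3) for $n=5$, the linear section (\ref{quintic}) of $Gr(2,5)$, in suitable coordinates.
\end{theorem}
{\it Proof:} Let $R$, $R'$, $R''$ be the graded rings of sections of the sheaves $\mathcal O(m)$ on $\tilde Y$, on its surface $y_1=0$, and on $\Lambda$. Since $\tilde Y$ is normal, this surface has no embedded components. So $y_2$ is not a zero divisor on it, the gradings are bounded below, and we have inclusions $R/y_1R\subset R'$ and $R'/y_2R'\subset R''$.

The polygon is projectively normal, that is, $\mathbb C[p,y]$ maps onto $R''$. By the graded Nakayama lemma, it maps onto $R'$ and then onto $R$. Thus $R$ is the coordinate ring of $Y$, and $y_1,y_2$ is a regular sequence with quotient $R''$. Consequently the ideal of $Y$ is generated by lifts of the equations of $\Lambda$, and $1,p_1,\dots,p_n$ are linearly independent over $\mathbb C[y]$ in $R$. This gives 1) and 2).

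Let $n\ge5$. For non-adjacent $i,j$ we have on $Y$
$$
p_ip_j=\sum_ma^m_{ij}(y)p_m+q_{ij}(y),
$$
with linear $a^m_{ij}$ and quadratic $q_{ij}$. At the points of $\Lambda$ other than the vertices, $dy$ maps the tangent space of $Y$ onto $\mathbb C^2$. Differentiating the equation at the points of an edge $L_m$ that contains neither $P_i$ nor $P_j$, we get $a^m_{ij}=a^{m+1}_{ij}=0$. So $a^m_{ij}$ can be nonzero only if $m\in\{i,j\}$ or $\{i,j\}=\{m-1,m+1\}$.

In the latter case $a^m_{ij}$ vanishes on $T_{P_m}Y$, so it is a multiple of $\theta_m$. It is nonzero: otherwise the quadric would be singular at $P_m$, and $p_{m-1}p_{m+1}$ would vanish on the plane $\langle P_{m-1},P_m,P_{m+1}\rangle\subset T_{P_m}Y$. We normalize $\theta_m=a^m_{m-1,m+1}$.

Next let $j\notin\{i-1,i,i+1,i+2\}$. Differentiating the equations for $p_ip_j$ and $p_{i+1}p_j$ at a general point of $L_i$, we find $a^i_{ij}(dy)=dp_j=a^{i+1}_{i+1,j}(dy)$ on the tangent space of $Y$. Hence $a^i_{ij}$ does not depend on $i$, and we can subtract it from $p_j$. The equations become
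$$
p_{m-1}p_{m+1}=\theta_mp_m+q_{m-1,m+1},\qquad p_ip_j=q_{ij}\ \mbox{ for the other non-adjacent } i,j.
$$
Comparing the coefficients of $p_3$ in $(p_1p_3)p_4=(p_1p_4)p_3$, we get $q_{14}=\theta_2\theta_3$. The same holds after any cyclic shift of indices. For $n=5$ this gives (\ref{quintic}). For $n=6$ it gives $\theta_2\theta_3=q_{14}=\theta_5\theta_6$, which is impossible because the $\theta_k$ are pairwise non-proportional. For $n\ge7$, the identity $q_{14}p_5=p_1p_4p_5=q_{15}p_4$ gives $q_{14}=0$, again a contradiction.

Finally, take general real coefficients in 1) and 2), and any pairwise non-proportional real $\theta_k$ in 3). Equations (\ref{quintic}) are the Pl\"ucker relations restricted to a $\mathbb P^6$. So in all three cases every component of $Y$ has dimension at least three, and $Y\cap W=\Lambda$ as schemes. At the vertices, the linear parts of the equations show that $Y$ is smooth, with distinct tangent hyperplanes through $W$. At the other points of $\Lambda$, $Y$ is smooth because $\Lambda$ is. Every component of $Y$ meets $W$, and $\Lambda$ is connected. Hence $Y$ is an irreducible threefold and $(Y,\Lambda)$ is a del Pezzo pair. \hfill$\Box$\\

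\noindent{\bf Remark.} In the frame $\xi_k,\xi_{k-1},\xi_{k+1}$, the Hessian of $F_k|_Y$ at $P_k$ has entries $-(\xi_jP_k)(\xi_iF_k)$. It is the sum of the entry $-g_k$ and a hyperbolic block, so it is nondegenerate exactly when $g_k\ne0$. For $n=5$ it is proportional to $p_{k-1}p_{k+1}-\theta_{k-2}\theta_{k+2}$ restricted to $\theta_k=0$, which is always nondegenerate. For $n=3,4$ it is nondegenerate when the coefficients are general. Taking direct sums, with speeds separated by the shifts $f\mapsto f+cu$, we obtain genuinely nonlinear nondiagonalizable systems of Temple class for every $n\ge3$.

\section{Concluding remarks}

\subsection{Additional conservation laws}
Cyclic systems with $n=4,5$ have no additional conservation laws, so the duality of \cite{A-19} does not apply to them. Indeed, the Hessian of a conserved density $B$ is diagonal in the frame $\xi_k$, say with entries $b_k$. For distinct $i,j,k$ its derivative gives
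$$
B'''(\xi_i,\xi_j,\xi_k)=-\gamma^k_{ij}b_k-\gamma^j_{ik}b_j .
$$
Take $(i,j)=(k-1,k+1)$ and $n\ge4$. Then $B'''(\xi_i,\xi_j,\xi_k)=-\gamma^k_{ij}b_k$, while $B'''(\xi_k,\xi_i,\xi_j)=0$. Hence all $b_k$ vanish and $B$ is affine.

\subsection{Common tangents of four quadrics}
Genuinely nonlinear nondiagonalizable systems of Temple class need not be cyclic, even for $n=4$. Let $V$ be the sum of three 2-dimensional spaces, with a positive definite form $q_1$ on the first and indefinite forms $q_2,q_3$ on the other two. Put
$$
K_1=q_1+q_2+q_3,\quad K_2=q_1-q_2-q_3,\quad K_3=q_1-q_2+q_3,\quad K_4=q_1+q_2-q_3 .
$$
Consider the lines $l$ on which $K_k=2\beta_k^2$ for pairwise non-proportional linear forms $\beta_k$. On such a line
$$
q_1=\beta_1^2+\beta_2^2=\beta_3^2+\beta_4^2,\quad q_2=\beta_1^2-\beta_3^2=\beta_4^2-\beta_2^2,\quad q_3=\beta_1^2-\beta_4^2=\beta_3^2-\beta_2^2 .
$$
These lines are parametrized by the angle between the frames $(\beta_1,\beta_2)$ and $(\beta_3,\beta_4)$ and by an isometry of each summand. They fill an open set, because $\beta_1,\beta_2,\beta_3$ vary independently on their union.

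Fix $k$, and for each $q_r$ take the expression not containing $\beta_k$. It presents the projection of $l$ to the $r$th summand as an isometric image of two of the $\beta_j$. Letting the three $\beta_j$, $j\ne k$, vary freely, we obtain a plane $\Pi_k\supset l$. On it $K_j=2\beta_j^2$ for $j\ne k$, and $K_k=0$ is a smooth conic. The nearby tangents of this conic belong to the family. So we have a genuinely nonlinear system of Temple class whose focal varieties are the smooth quadrics $K_k=0$. Each $P_k$ sweeps out a 4-dimensional quadric, so the system has no Riemann invariant and is not cyclic.

\subsection{What remains open}
Theorems \ref{flux} and \ref{Tsys} reduce the classification of nondiagonalizable systems of Temple class, and of T-systems, to an algebraic problem of bounded degree for each $n$. We have not solved that problem outside the cyclic case. The degree $n-1$ in Theorem \ref{Tsys} is exact, but we do not know the optimal bound in Theorem \ref{focal}.

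\end{document}
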